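\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bf}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bf}}
\makeatother
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\heis}{\mathfrak{H}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\lng}{w_{\circ}}
\newcommand{\vpi}{\varpi}
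\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sell}{\ell^{\frac{\infty}{2}}}
\newcommand{\bQG}{\mathbf{Q}_{G}}
\newcommand{\bQGr}{\mathbf{Q}_{G}^{\mathrm{rat}}}
\newcommand{\QW}{\mathbf{QW}}
\newcommand{\DQW}{\widetilde{\mathbf{QW}}}
\newcommand{\QBG}{\mathrm{QBG}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{\Large\bf A wall-crossing proof of the inverse $K$-Chevalley\\[2mm]
formula for semi-infinite flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the inverse Chevalley formula of Kouno, Naito, Orr, and Sagaki for minuscule weights in the equivariant $K$-theory of semi-infinite flag manifolds of ADE type. The original proof is a limit computation in the double affine Hecke algebra. Ours works directly in the $K$-group, and is an induction that alternates between the Demazure operators and the equation of a Schubert divisor. The same induction gives a finite inverse Chevalley formula for every weight in every type.
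\end{abstract}

\section{Introduction.}

Let $G$ be a simply-connected simple complex algebraic group, with maximal torus $H$, weight lattice $P$, Weyl group $W$, and affine Weyl group $W_\af$. Its semi-infinite flag manifold $\bQGr$ has Schubert varieties $\bQG(x)$, $x\in W_\af$, and line bundles $\CO(\nu)$, $\nu\in P$; one writes $\bQG=\bQG(e)$. The equivariant $K$-group $K_{H\times\BC^*}(\bQGr)$ of \cite{KNS,KNOS} is a module over the character ring $\BZ[q^{\pm1}][P]$ of $H\times\BC^*$, where $\BC^*$ rotates loops.

The Chevalley formulas of \cite{KNS,NOS,LNS} expand a twisted Schubert class in terms of untwisted ones. An \emph{inverse} Chevalley formula goes the other way, and removes an equivariant scalar $\be^\lambda$ at the cost of twisting:
\begin{equation}\label{E:inv}
\be^\lambda\cdot[\CO_{\bQG(x)}]=\sum_{y\in W_\af,\ \nu\in P}d_{x,y}^{\lambda,\nu}\,[\CO_{\bQG(y)}(\nu)],
\qquad d_{x,y}^{\lambda,\nu}\in\BZ[q^{\pm1}].
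\end{equation}
Kouno, Naito, Orr, and Sagaki \cite{KNOS} determined this expansion for simply-laced $G$ and minuscule $\lambda$. The aim of this paper is a simpler proof of their theorem.

\subsection{The approach through DAHA.}
The proof in \cite{KNOS} has three stages. The first is the main theorem of Orr \cite{Orr}, which uses the nonsymmetric $q$-Whittaker function of \cite{CO} to identify $\be^\lambda$ with a limit of operators from the double affine Hecke algebra (DAHA). The second is the evaluation of this limit. The third is a set of identities for inversion sets of minuscule elements \cite[Appendix B]{KNOS}, which control the orders of vanishing in the limit.

Lenart, Naito, Orr, and Sagaki \cite{LNOS} rewrote the formula in terms of alcove paths, and extended it to all weights in ADE type other than $E_8$. They take the minuscule formula as input, and prove Yang--Baxter moves for it. Related character identities in type $C$ appear in \cite{KNO}.

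We use none of the three stages, and no Yang--Baxter equation. From geometry we need only the three basic facts listed in \S\ref{SS:K}: the action of Demazure operators, the class of a Schubert divisor, and the triangularity of line bundle twists.

\subsection{Our results.}
The first two statements are Theorems 1 and 2 of \cite{KNOS}. In both, $G$ is of type ADE, $\lambda$ is a minuscule weight, and $w\in W$. The notation is explained in \S\ref{SS:QW} and \S\ref{SS:DQW}.

\subsubsection{Algebraic formula.}
Here the sum is over walks in the quantum Bruhat graph, and the coefficients lie in a $q$-Heisenberg algebra acting on the right.

\begin{ithm}[= Theorem~\ref{T:alg}]\label{ithm1}
In $K_{H\times\BC^*}(\bQG)$ we have
\begin{equation}\label{E:alg}
\be^\lambda\cdot[\CO_{\bQG(w)}]=\sum_{\bw\in\QW_{\lambda,w}}[\CO_{\bQG(w_n)}]\cdot\tg^+_\bw\,X^{-\lng w_l^{-1}\lambda}\,\tg^-_\bw.
\end{equation}
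\end{ithm}

\subsubsection{Combinatorial formula.}
Multiplying out the coefficients gives a sum over decorated walks.

\begin{ithm}[= Theorem~\ref{T:comb}]\label{ithm2}
In $K_{H\times\BC^*}(\bQG)$ we have
\begin{multline}\label{E:comb}
\be^\lambda\cdot[\CO_{\bQG(w)}]=\sum_{(\bw,\bb)\in\DQW_{\lambda,w}}(-1)^{(\bw,\bb)}q^{\deg(\bw,\bb)}\\
\times[\CO_{\bQG(w_nt_{-\lng\wt(\bw,\bb)})}(-\lng w_l^{-1}\lambda+\wt(\bw,\bb))].
\end{multline}
\end{ithm}

\subsubsection{Arbitrary weights and types.}
Our induction has to run over all weights at once, and it never uses the type of $G$. It therefore also gives the following, which was proved for simply-laced $G$ in \cite{Orr} and is stated as an expectation for general $G$ in \cite{KNOS}.

\begin{ithm}[see Corollary~\ref{C:gen}]\label{ithm3}
For every $G$, $\lambda\in P$, and $x\in W_\af$, there is a finite expansion \eqref{E:inv}. It is given by an explicit signed sum over saturated chains in the semi-infinite Bruhat order.
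\end{ithm}

\subsection{Wall-crossing.}
To each path in the space of real weights we attach a family of classes $(f_x)_{x\in W_\af}$. It starts as the family of Schubert classes, and changes by an elementary operator whenever the path crosses a wall. We prove that translating the endpoint of the path by a weight multiplies each $f_x$ by a character and a line bundle. As motivation only, one may think of $f_x$ as the structure sheaf of $\bQG(x)$ twisted by the round-down of a real divisor.

The proof is by successive approximation. If the claim holds up to codimension $d$ for all $x$, the divisor relation gives it up to codimension $d+1$ when $x$ is a translation. Demazure operators then carry this improvement to all $x$.

Several ingredients are borrowed. Products of Bruhat operators \cite{BFP} along alcove paths, and their commutation with Demazure operators, come from the Chevalley formula of Lenart and Postnikov \cite{LP}; see \cite{LSh} for the Kac--Moody case. The alcove path in \S\ref{SS:alg} follows \cite{LNOS}. The strategy of treating $x=e$ first and then applying affine Demazure operators occurs in \cite{NOS}. Classes depending on a real slope, and their wall-crossing, are familiar for stable envelopes \cite{SZZ,KW}. A similar recursion along quantum Bruhat edges decomposes generalized Weyl modules \cite{FM}. What we add is the induction just described, together with the use of walls at a level slightly less than $1$, where each step of a quantum walk splits into two elementary crossings.

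\section{Basic notation.}

\subsection{Root system.}
The type of $G$ is arbitrary until \S\ref{SS:QW}. We write $\Delta\supset\Delta^+\supset\{\alpha_i\}_{i\in I}$ for the roots, positive roots, and simple roots, $\vpi_i$ for the fundamental weights, and $Q$, $Q^\vee$ for the root and coroot lattices. As usual, $\theta$ is the highest root, $\rho$ is the half-sum of $\Delta^+$, $\ell$ is the length on $W$, and $\lng$ is the longest element. The invariant form is normalized by $(\theta,\theta)=2$, and $r_\alpha=2/(\alpha,\alpha)$ for $\alpha\in\Delta$.

\subsection{Quantum Bruhat graph.}
The graph $\QBG(W)$ of \cite{BFP} has vertex set $W$. For $\beta\in\Delta^+$, there is a \emph{Bruhat edge} $w\to ws_\beta$ when $\ell(ws_\beta)=\ell(w)+1$, and a \emph{quantum edge} $w\to ws_\beta$ when $\ell(ws_\beta)=\ell(w)+1-2\pair{\rho}{\beta^\vee}$. Hence $w$ and $ws_\beta$ are joined in both directions exactly when $\beta$ is simple.

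\subsection{Affine root system.}
The group $W_\af=W\ltimes Q^\vee$ acts on $P_\af^0=P\oplus\BZ\delta$ by
\[
wt_\xi(\nu+j\delta)=w\nu+(j-\pair{\nu}{\xi})\delta.
\]
For $\mu=\nu+j\delta$ we put $\bar\mu=\nu$ and $\be^\mu=q^j\be^\nu$. The real roots are the elements $\eta=\alpha+j\delta$ with $\alpha\in\Delta$ and $j\in\BZ$. For these, $s_\eta=s_\alpha t_{j\alpha^\vee}$ and $\pair{\mu}{\eta^\vee}=\pair{\bar\mu}{\alpha^\vee}$. Let $\Delta_\af^+$ be the set of positive real roots, $\alpha_0=\delta-\theta$, and $I_\af=I\sqcup\{0\}$.

\subsection{Semi-infinite Bruhat order.}
Set $\sell(wt_\xi)=\ell(w)+2\pair{\rho}{\xi}$. For $\eta\in\Delta_\af^+$, write $x\lessdot s_\eta x$ if $\sell(s_\eta x)=\sell(x)+1$. These relations generate the semi-infinite Bruhat order $\preceq$. The following facts are standard (cf.\ \cite{INS}); a proof is included in Appendix~\ref{A:L}.

\begin{prop}\label{P:L}
Let $x=wt_\xi\in W_\af$ and $\eta\in\Delta_\af^+$.
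\begin{enumerate}
\item We have $\sell(s_\eta x)>\sell(x)$ if and only if $\overline{x^{-1}\eta}\in\Delta^+$.
\item We have $x\lessdot s_\eta x$ if and only if, for some $\gamma\in\Delta^+$, either $\eta=\gamma$ and $w\to s_\gamma w$ is a Bruhat edge, or $\eta=\delta-\gamma$ and $w\to s_\gamma w$ is a quantum edge.
\item We have $\sell(s_ix)=\sell(x)\pm1$ for $i\in I_\af$. Moreover, $x$ can be reached from some translation $t_\zeta$ by steps $y\mapsto s_iy$ with $i\in I_\af$ and $s_iy\lessdot y$.
\end{enumerate}
\end{prop}

\section{Inverse Chevalley formula via wall-crossing.}

\subsection{$K$-groups.}\label{SS:K}
We follow the conventions of \cite{KNS,KNOS}, in which $K_{H\times\BC^*}(\bQG)$ is a submodule of $K_{H\times\BC^*}(\bQGr)$. Abbreviate $[\CO_{\bQG(x)}]$ to $[x]$.

The $q$-Heisenberg algebra $\heis$ is generated over $\BZ[q^{\pm1}]$ by the lattices $\{X^\nu\}_{\nu\in P}$ and $\{t_\xi\}_{\xi\in Q^\vee}$, with $X^\nu t_\xi=q^{\pair{\nu}{\xi}}t_\xi X^\nu$. It acts $\BZ[q^{\pm1}][P]$-linearly on the right of $K_{H\times\BC^*}(\bQGr)$, with $[x]X^\nu=[\CO_{\bQG(x)}(\nu)]$ and $[x]t_\xi=[xt_{-\lng\xi}]$; see \cite[\S2]{Orr}. To remove the twist by $-\lng$, put
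\[
L^{\nu+j\delta}=q^jX^{-\lng\nu},\qquad \st_\xi=t_{-\lng\xi}\in\heis.
\]
Then, for $\mu\in P_\af^0$,
\begin{equation}\label{E:heis}
[x]\,\st_\xi=[xt_\xi],\qquad L^\mu\,\st_\xi=\st_\xi\,L^{t_{-\xi}\mu}.
\end{equation}

Let $F^d$ be the $\BZ[q^{\pm1}][P]$-span of the classes $[x]L^\mu$ with $\sell(x)\ge d$, and let $F=\bigcup_{d\in\BZ}F^d$. We use the following known facts, which hold in every type.

\begin{itemize}
\item[(K1)] \emph{Demazure operators} (\cite{Kat0}, \cite[Proposition 6.4]{KNS}, \cite[\S2]{Orr}). There are operators $D_i$, $i\in I_\af$, on $F$ that commute with $\heis$ and satisfy
\[
D_i[x]=\begin{cases}[s_ix]&\text{if }s_ix\lessdot x,\\ [x]&\text{if }x\lessdot s_ix,\end{cases}
\qquad
D_i\,\be^\mu=\be^{s_i\mu}D_i+\frac{\be^\mu-\be^{s_i\mu}}{1-\be^{\alpha_i}}.
\]

\item[(K2)] \emph{Schubert divisors} (\cite{Kat1}, \cite[\S1 and \S5]{NOS}). For $i\in I$,
\[
[e]-[s_i]=\be^{\vpi_i}[e]L^{-\vpi_i}.
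\]
This expresses that $\bQG(s_i)$ is cut out of $\bQG$ by one Pl\"ucker coordinate.

\item[(K3)] \emph{Triangularity.} Each element of $K_{H\times\BC^*}(\bQGr)$ is uniquely a convergent combination of Schubert classes \cite[Proposition 5.8]{KNS}. The expansion of $[x]L^\mu$ involves only $[y]$ with $y\succeq x$ \cite{KNS,NOS,LNS}. We need none of its coefficients.
\end{itemize}

By (K1) and (K3), respectively,
\begin{equation}\label{E:filt}
D_iF^{d+1}\subset F^d,\qquad \bigcap_{d\in\BZ}F^d=0.
\end{equation}
Applying $\st_\xi$ to (K2) gives
\begin{equation}\label{E:div}
[x]-[s_ix]=\be^{\vpi_i}[x]L^{-x^{-1}\vpi_i}\qquad\text{for $x=t_\xi$ and $i\in I$}.
\end{equation}

\subsection{Bruhat operators.}
A \emph{family} is a tuple $f=(f_x)_{x\in W_\af}$ of elements of $F$. Let $\bo$ be the family with $\bo_x=[x]$. For $\mu\in P_\af^0$, $\eta\in\Delta_\af^+$, $m\in\BZ$, and $i\in I_\af$, define operators on families by $(\sigma_\mu f)_x=f_xL^{x^{-1}\mu}$ and
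\[
(B_{\eta,m}f)_x=\begin{cases}f_{s_\eta x}L^{mx^{-1}\eta}&\text{if }x\lessdot s_\eta x,\\0&\text{otherwise,}\end{cases}
\qquad
(\partial_if)_x=\begin{cases}f_{s_ix}&\text{if }s_ix\lessdot x,\\0&\text{otherwise.}\end{cases}
\]
The scalars $\be^\mu$ and the $D_i$ act on families componentwise, and commute with these operators. Since $B_{\eta,m}^2=0$, the operators $1\pm B_{\eta,m}$ are mutually inverse.

\begin{lem}\label{L:B}
We have
\begin{enumerate}
\item $\sigma_\mu B_{\eta,m}=B_{\eta,\,m+\pair{\mu}{\eta^\vee}}\,\sigma_\mu$;
\item $\partial_iB_{\eta,m}=B_{s_i\eta,m}\,\partial_i$ if $\eta\ne\alpha_i$;
\item $\partial_iB_{\alpha_i,m}+B_{\alpha_i,-m}\,\partial_i=\sigma_{-m\alpha_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from $\mu=s_\eta\mu+\pair{\mu}{\eta^\vee}\eta$.

(2) Apply both sides to $f$, take the $x$-component, and put $y=s_\eta s_ix$. Both components vanish unless $\sell(y)=\sell(x)$, so assume this. By Proposition~\ref{P:L}\,(3), the left side is $f_yL^{mx^{-1}s_i\eta}$ if $\sell(s_\eta s_ix)>\sell(s_ix)$, and is zero otherwise. Likewise, the right side is $f_yL^{mx^{-1}s_i\eta}$ if $\sell(s_{s_i\eta}x)>\sell(x)$, and is zero otherwise. The roots $\eta$ and $s_i\eta$ are both positive, so by Proposition~\ref{P:L}\,(1) each of the two conditions says that $\overline{x^{-1}s_i\eta}\in\Delta^+$.

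(3) In the $x$-component, only the first term contributes if $s_ix\lessdot x$, and only the second if $x\lessdot s_ix$. In both cases the result is $f_xL^{-mx^{-1}\alpha_i}$.
\end{proof}

\subsection{Walls and paths.}
Fix an irrational number $\kappa>0$ such that $r_\alpha\kappa<1$ for all $\alpha\in\Delta$. Let $V=\BR\otimes P$, regarded as the space of affine weights of level $\kappa$ modulo $\delta$. The coroot of $\eta=\alpha+j\delta$ is then the affine function
\[
h_\eta(p)=\pair{p}{\alpha^\vee}+jr_\alpha\kappa\qquad(p\in V).
\]
The group $W_\af$ acts on $V$ by $s_\eta\cdot p=p-h_\eta(p)\alpha$. We have $h_{x\eta}(x\cdot p)=h_\eta(p)$ and $x\cdot(p+\bar\mu)=x\cdot p+\overline{x\mu}$.

The \emph{walls} are the hyperplanes $\sH_{\eta,m}=\{h_\eta=m\}$ for $\eta\in\Delta_\af^+$ and $m\in\BZ$. They are pairwise distinct because $\kappa$ is irrational, and they are permuted by $W_\af$ and by translations in $P$. Call $\eta$ and $\sH_{\eta,m}$ \emph{active} if $\eta\in\Delta^+\cup(\delta-\Delta^+)$. The active walls are locally finite, and $B_{\eta,m}=0$ for all other walls by Proposition~\ref{P:L}\,(2). Let
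\[
C=\{p\in V\mid h_{\alpha_i}(p)>0\text{ for all }i\in I_\af\}
\]
be the fundamental alcove. Since $h_\alpha+h_{\delta-\alpha}=r_\alpha\kappa<1$, we have $0<h_\eta<1$ on $C$ for every active $\eta$.

\begin{dfn}
A point is \emph{generic} if it lies on no wall. A \emph{path} is a polygonal line in $V$ that starts in $C$, has generic vertices, and has no point on two walls. Suppose that a path $\Gamma$ crosses the active walls $\sH_{\eta_1,m_1},\dots,\sH_{\eta_N,m_N}$, in this order. Let $\epsilon_a=1$ or $-1$ according as $h_{\eta_a}$ increases or decreases at the $a$-th crossing. We set
\[
f^\Gamma=(1+\epsilon_NB_{\eta_N,m_N})\dotsm(1+\epsilon_1B_{\eta_1,m_1})\,\bo.
\]
\end{dfn}

There are only countably many walls. Hence a path ending in an open convex set $U$ can be prolonged, inside $U$, to any generic point of $U$.

\subsection{Main identity.}

\begin{thm}\label{T:main}
Let $\mu\in P_\af^0$, and let $\Gamma$ and $\Gamma'$ be paths ending at $p$ and $p+\bar\mu$, respectively. Then
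\[
\be^\mu f^{\Gamma'}=\sigma_\mu f^\Gamma.
\]
\end{thm}

For $d\ge0$ and $x\in W_\af$, let $\sS(d,x)$ be the statement that
\[
\be^\mu f^{\Gamma'}_x\equiv f^\Gamma_xL^{x^{-1}\mu}\pmod{F^{\sell(x)+d}}
\]
for all $\mu,\Gamma,\Gamma'$ as in the theorem. Let $\sS(d)$ be the statement that $\sS(d,x)$ holds for all $x$. We prove $\sS(d)$ by induction on $d$, using two lemmas.

\begin{lem}\label{L:trans}
If $\sS(d)$ holds, then $\sS(d+1,x)$ holds for every translation $x=t_\xi$.
\end{lem}

\begin{proof}
For $p\in V$, put $\fl{p}=\sum_{i\in I}\fl{\pair{p}{\alpha_i^\vee}}\vpi_i\in P$. Since $\fl{p+\bar\mu}=\fl p+\bar\mu$, it is enough to show that
\begin{equation}\label{E:floor}
f^\Gamma_x\equiv\be^{-\fl p}[x]L^{x^{-1}\fl p}\pmod{F^{\sell(x)+d+1}}
\end{equation}
for every path $\Gamma$, where $p$ is its endpoint.

Let $p$ travel along $\Gamma$. At the start both sides are $[x]$. The only edges of $\QBG(W)$ leaving $e$ are $e\to s_i$, so both sides change only at the walls $\sH_{\alpha_i,m}$ with $i\in I$. Suppose that $\Gamma$ crosses such a wall at $c$, and put $\nu=\fl c$; thus $\pair{\nu}{\alpha_i^\vee}=m$. We compare the jumps of the two sides of \eqref{E:floor}, taken from the side $h_{\alpha_i}<m$ to the side $h_{\alpha_i}>m$.

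The value of $\fl p$ jumps from $\nu-\vpi_i$ to $\nu$. So, by \eqref{E:div}, the right side jumps by $\be^{-\nu}[s_ix]L^{x^{-1}\nu}$. The left side jumps by $f_{s_ix}L^{mx^{-1}\alpha_i}$, where $f$ is the family attached to the part of $\Gamma$ that ends just before $c$. As $\nu=s_i\nu+m\alpha_i$, it remains to prove that
\begin{equation}\label{E:si}
\be^\nu f_{s_ix}\equiv[s_ix]L^{(s_ix)^{-1}\nu}\pmod{F^{\sell(s_ix)+d}}.
\end{equation}

The edges leaving $s_i$ go to $s_js_i$ and $s_is_j$ for $j\in I\setminus\{i\}$, and to $e$. By Proposition~\ref{P:L}\,(2), the $s_ix$-component of a family is therefore affected only by walls with
\[
\eta\in\{\alpha_j,\ s_i\alpha_j\mid j\in I\setminus\{i\}\}\cup\{\delta-\alpha_i\}.
\]
Let $U$ be the set of $p'\in V$ such that $0<h_\eta(p'-\nu)<1$ for all these $\eta$. It is open and convex, meets none of these walls, and contains $C+\nu$. It also contains $c$, because $c-\nu$ is fixed by $s_i$, and hence
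\[
h_{s_i\alpha_j}(c-\nu)=h_{\alpha_j}(c-\nu)\in(0,1),\qquad h_{\delta-\alpha_i}(c-\nu)=r_{\alpha_i}\kappa\in(0,1).
\]
So we can prolong the path defining $f$ to a point of $C+\nu$ without changing $f_{s_ix}$. Applying $\sS(d,s_ix)$ to this path and a constant path in $C$ gives \eqref{E:si}.
\end{proof}

For $i\in I_\af$ and $m\in\BZ$, put
\[
D_i^{(m)}=D_i+\frac{\be^{-m\alpha_i}-1}{1-\be^{\alpha_i}}.
\]
From the definition and (K1) we get
\begin{equation}\label{E:Dm}
D_i^{(m)}=D_i^{(m-1)}+\be^{-m\alpha_i},\qquad
\be^\mu D_i^{(m+\pair{\mu}{\alpha_i^\vee})}=D_i^{(m)}\be^{s_i\mu}.
\end{equation}

\begin{lem}\label{L:dem}
Assume $\sS(d)$, and let $i\in I_\af$. Let $\Gamma$ be a path ending at $p$, and put $m=\fl{h_{\alpha_i}(p)}$. Then there is a path $\Gamma^*$ ending at $s_i\cdot p$ such that
\[
f^\Gamma_{s_ix}\equiv D_i^{(m)}f^{\Gamma^*}_x\pmod{F^{\sell(x)+d}}\qquad\text{whenever }s_ix\lessdot x.
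\]
\end{lem}

\begin{proof}
Choose a point of $\overline C$ that lies on $\sH_{\alpha_i,0}$ and on no other wall, and a generic point $p_0\in C$ close to it. Since $C$ meets no active wall, we may assume that $\Gamma$ starts at $p_0$. Let $\Gamma^*$ go from $p_0$ to $s_i\cdot p_0$, crossing no active wall except $\sH_{\alpha_i,0}$, and then follow the mirror image $s_i\cdot\Gamma$.

Now let $p$ travel along $\Gamma$, and $s_i\cdot p$ along $\Gamma^*$. Let $f$ and $g$ be the families attached to the parts traversed so far, and put
\[
E=\partial_if-D_i^{(\fl{h_{\alpha_i}(p)})}g.
\]
Call a family \emph{small} if its $x$-component lies in $F^{\sell(x)+d}$ for all $x$. The operators $1\pm B_{\eta,k}$ preserve smallness. We show that $E$ is always small, which proves the lemma.

At $p=p_0$ we have $f=\bo$ and $g=(1-B_{\alpha_i,0})\bo$. Thus $g_x=[x]$ if $s_ix\lessdot x$, and $g_x=[x]-[s_ix]$ otherwise. So $E=\partial_i\bo-D_ig=0$ by (K1). Afterwards $E$ changes only at the finitely many moments when $p$ or $s_i\cdot p$ crosses an active wall.

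If $p$ crosses $\sH_{\eta,k}$ with $\eta\ne\alpha_i$, then $s_i\cdot p$ crosses $\sH_{s_i\eta,k}$ with the same sign. By Lemma~\ref{L:B}\,(2), $E$ is replaced by $(1\pm B_{s_i\eta,k})E$, and it stays small.

Suppose that $p$ crosses $\sH_{\alpha_i,k}$ at $c$, in either direction. Use subscripts $-$ and $+$ for values close to $c$ on the sides $h_{\alpha_i}(p)<k$ and $h_{\alpha_i}(p)>k$. Then
\[
f_+=(1+B_{\alpha_i,k})f_-,\qquad g_+=(1-B_{\alpha_i,-k})g_-.
\]
By Lemma~\ref{L:B}\,(3) and \eqref{E:Dm},
\begin{align*}
\partial_if_+&=(1-B_{\alpha_i,-k})\,\partial_if_-+\sigma_{-k\alpha_i}f_-,\\
D_i^{(k)}g_+&=(1-B_{\alpha_i,-k})\,D_i^{(k-1)}g_-+\be^{-k\alpha_i}g_+.
\end{align*}
Subtracting gives
\[
E_+=(1-B_{\alpha_i,-k})E_-+\bigl(\sigma_{-k\alpha_i}f_--\be^{-k\alpha_i}g_+\bigr).
\]
The points $s_i\cdot p_+$ and $p_--k\bar\alpha_i$ are both close to $s_i\cdot c=c-k\bar\alpha_i$, and both satisfy $h_{\alpha_i}<-k$. So the path defining $g_+$ can be prolonged to $p_--k\bar\alpha_i$ without crossing an active wall. By $\sS(d)$ with $\mu=-k\alpha_i$, the last bracket is small. Hence $E_+$ is small if and only if $E_-$ is.
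\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{E:filt}, it suffices to prove $\sS(d)$ for all $d\ge0$. The statement $\sS(0)$ holds because $f^\Gamma_x\in F^{\sell(x)}$.

Assume $\sS(d)$. By Lemma~\ref{L:trans} and Proposition~\ref{P:L}\,(3), we need only show that $\sS(d+1,x)$ implies $\sS(d+1,s_ix)$ when $s_ix\lessdot x$. Let $\mu,\Gamma,\Gamma'$ be as in the theorem, and put $m=\fl{h_{\alpha_i}(p)}$. Lemma~\ref{L:dem} gives paths $\Gamma^*$ and $\Gamma'^*$ ending at $s_i\cdot p$ and $s_i\cdot p+\overline{s_i\mu}$. Modulo $F^{\sell(x)+d}=F^{\sell(s_ix)+d+1}$, we have
\begin{align*}
\be^\mu f^{\Gamma'}_{s_ix}
&\equiv\be^\mu D_i^{(m+\pair{\mu}{\alpha_i^\vee})}f^{\Gamma'^*}_x&&\text{by Lemma~\ref{L:dem}}\\
&=D_i^{(m)}\be^{s_i\mu}f^{\Gamma'^*}_x&&\text{by \eqref{E:Dm}}\\
&\equiv D_i^{(m)}f^{\Gamma^*}_xL^{x^{-1}s_i\mu}&&\text{by $\sS(d+1,x)$ and \eqref{E:filt}}\\
&\equiv f^\Gamma_{s_ix}L^{(s_ix)^{-1}\mu}&&\text{by Lemma~\ref{L:dem}.}
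\end{align*}
This is $\sS(d+1,s_ix)$.
\end{proof}

Taking $\Gamma'$ to be a constant path yields Theorem~\ref{ithm3}, in the following form.

\begin{cor}\label{C:gen}
Let $\lambda\in P$, and let $\Gamma$ be a path ending in $C-\lambda$. Then
\begin{equation}\label{E:gen}
\be^\lambda\bo=\sigma_\lambda f^\Gamma.
\end{equation}
Explicitly, if $(\eta_a,m_a,\epsilon_a)_{1\le a\le N}$ are the active crossings of $\Gamma$, then
\[
\be^\lambda[x]=\sum\epsilon_{a_1}\dotsm\epsilon_{a_k}\,[x_k]\,L^{x^{-1}\lambda+\sum_{j=1}^km_{a_j}x_{j-1}^{-1}\eta_{a_j}}.
\]
The sum is over $k\ge0$ and $N\ge a_1>\dots>a_k\ge1$ such that the elements $x_0=x$ and $x_j=s_{\eta_{a_j}}x_{j-1}$ satisfy $x_0\lessdot x_1\lessdot\dots\lessdot x_k$.
\end{cor}

\subsection{Quantum walks.}\label{SS:QW}
From now on $G$ is simply-laced, and we identify roots with coroots. We recall the definitions from \cite{KNOS}.

Let $\vpi_k$ be a minuscule fundamental weight, and $J=I\setminus\{k\}$. Let $W^J$ be the set of minimal representatives of $W/W_J$, with longest element $\lng^J$. Write the minuscule weight $\lambda$ as $u\vpi_k$ with $u\in W^J$, and write $\lng^J=vu$; the lengths add. Fix reduced expressions $u=s_{a_1}\dotsm s_{a_l}$ and $v=s_{a_{l+1}}\dotsm s_{a_n}$, and define positive roots
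\[
\eta_t=\begin{cases}s_{a_1}\dotsm s_{a_{t-1}}\alpha_{a_t}&\text{for }1\le t\le l,\\
s_{a_n}\dotsm s_{a_{t+1}}\alpha_{a_t}&\text{for }l<t\le n.\end{cases}
\]
For $t\le l$, the root $-u^{-1}\eta_t$ is positive and is made negative by $u\in W^J$. It therefore involves $\alpha_k$, and so
\begin{equation}\label{E:minus1}
(\lambda,\eta_t)=-1\qquad\text{for }t\le l.
\end{equation}

The set $\QW_{\lambda,w}$ of \emph{quantum walks} consists of the sequences $\bw=(w_1,\dots,w_n)$ in $W$ with the following property: putting $w_0=w$, for each $t$ either $w_t=w_{t-1}$, or $w_t=s_{\eta_t}w_{t-1}$ and $w_{t-1}\to w_t$ is an edge of $\QBG(W)$.

For $\zeta\in Q$, put $\tX^\zeta=q^{(\zeta,\zeta)/2}t_\zeta X^\zeta\in\heis$. Then $\tX^\zeta\tX^{\zeta'}=\tX^{\zeta+\zeta'}$. Each step of a quantum walk has a coefficient $c_t\in\heis$, given by the following table, where $\beta=w_{t-1}^{-1}\eta_t$.
\begin{equation}\label{E:table}
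\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\text{step}&t\le l&t>l\\\hline
\text{Bruhat edge}&1&-1\\
\text{quantum edge}&-\tX^{\lng\beta}&\tX^{\lng\beta}\\
\text{stationary, $\beta$ simple}&1-\tX^{-\lng\beta}&1\\
\text{stationary, $-\beta$ simple}&1&1-\tX^{\lng\beta}\\
\text{stationary, otherwise}&1&1
\end{array}
\end{equation}
Set $\tg^-_\bw=c_1\dotsm c_l$ and $\tg^+_\bw=c_{l+1}\dotsm c_n$.

\subsection{Inverse Chevalley formula.}\label{SS:alg}

\begin{thm}\label{T:alg}
Formula \eqref{E:alg} holds for every minuscule $\lambda$ and every $w\in W$.
\end{thm}

\begin{proof}
We evaluate \eqref{E:gen} on a particular path.

\emph{The path.} Let $A=\{p\in V\mid 0<(p,\alpha)<1\text{ for }\alpha\in\Delta^+\}$. The positive roots made negative by $\lng^J$ are those with $(\vpi_k,\alpha)=1$, and the others have $(\vpi_k,\alpha)=0$. Hence $A-\vpi_k=(\lng^J)^{-1}A$, and applying $u$ gives $uA-\lambda=v^{-1}A$. The alcoves
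\[
A_t=s_{a_1}\dotsm s_{a_t}A-\lambda\quad(0\le t\le l),\qquad
A_t=s_{a_n}\dotsm s_{a_{t+1}}A\quad(l\le t\le n)
\]
thus form a gallery from $A_n=A$ to $A_0=A-\lambda$. In passing from $A_t$ to $A_{t-1}$, the function $(p,\eta_t)$ decreases through $0$ if $t>l$. By \eqref{E:minus1}, it increases through $1$ if $t\le l$. Choose a polygonal line that follows this gallery, has its vertices in the open alcoves, and crosses each common facet once, at an interior point.

Take $\kappa=1-\varepsilon$ with $\varepsilon>0$ small and irrational. Then $C=\kappa A$, and the active walls come in close pairs
\[
\sH_{\eta,m}=\{(p,\eta)=m\},\qquad\sH_{\delta-\eta,1-m}=\{(p,\eta)=m-\varepsilon\}\qquad(\eta\in\Delta^+,\ m\in\BZ).
\]
So each crossing of our line splits into two consecutive crossings of active walls. After a small perturbation, the line is a path $\Gamma$ ending in $C-\lambda$. Put
\[
R^+_\eta=(1+B_{\delta-\eta,1})(1-B_{\eta,0}),\qquad R^-_\eta=(1+B_{\eta,0})(1-B_{\delta-\eta,1}).
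\]
The $t$-th pair of crossings contributes $R^+_{\eta_t}$ if $t>l$. If $t\le l$, it contributes
\[
(1+B_{\eta_t,1})(1-B_{\delta-\eta_t,0})=\sigma_\lambda^{-1}R^-_{\eta_t}\sigma_\lambda,
\]
by Lemma~\ref{L:B}\,(1) and \eqref{E:minus1}. Thus \eqref{E:gen} becomes
\begin{equation}\label{E:prod}
\be^\lambda\bo=R^-_{\eta_1}\dotsm R^-_{\eta_l}\;\sigma_\lambda\;R^+_{\eta_{l+1}}\dotsm R^+_{\eta_n}\,\bo.
\end{equation}

\emph{The coefficients.} By \eqref{E:heis}, the family $\bo$ satisfies $f_{xt_\xi}=f_x\st_\xi$ for all $x$ and $\xi$, and this property is preserved by every $B_{\eta,m}$ and $\sigma_\mu$. Let $f$ have this property, let $z\in W$ and $\eta\in\Delta^+$, and put $\beta=z^{-1}\eta$. We have $s_{\delta-\eta}z=s_\eta zt_{-\beta}$ and $\st_{-\beta}L^{\delta-\beta}=\tX^{\lng\beta}$. So Proposition~\ref{P:L}\,(2) gives
\begin{align*}
(B_{\eta,0}f)_z&=f_{s_\eta z}&&\text{if $z\to s_\eta z$ is a Bruhat edge,}\\
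(B_{\delta-\eta,1}f)_z&=f_{s_\eta z}\tX^{\lng\beta}&&\text{if $z\to s_\eta z$ is a quantum edge,}\\
(B_{\eta,0}B_{\delta-\eta,1}f)_z&=f_z\tX^{-\lng\beta}&&\text{if $\beta$ is simple,}\\
(B_{\delta-\eta,1}B_{\eta,0}f)_z&=f_z\tX^{\lng\beta}&&\text{if $-\beta$ is simple,}
\end{align*}
and each left side is zero otherwise. Expanding $R^-_\eta$ and $R^+_\eta$, we see that the coefficients of $f_z$ and $f_{s_\eta z}$ in $(R^-_\eta f)_z$ and in $(R^+_\eta f)_z$ are the entries of the two columns of \eqref{E:table}. The $w$-component of \eqref{E:prod} therefore reads
\[
\be^\lambda[w]=\sum_{\bw\in\QW_{\lambda,w}}[w_n]\;c_n\dotsm c_{l+1}\;L^{w_l^{-1}\lambda}\;c_l\dotsm c_1.
\]
The $c_t$ commute with each other, so this is \eqref{E:alg}.
\end{proof}

\subsection{Decorated quantum walks.}\label{SS:DQW}
For $\bw\in\QW_{\lambda,w}$, let $S(\bw)$ be the set of steps $t$ for which $c_t$ has two terms. The set $\DQW_{\lambda,w}$ consists of the pairs $(\bw,\bb)$ with $\bb:S(\bw)\to\{0,1\}$. Such a pair selects one term $\pm\tX^{d_t}$ of each $c_t$: for $t\in S(\bw)$ we take the term $1$ if $\bb(t)=0$, and the other term if $\bb(t)=1$.

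Let $(-1)^{(\bw,\bb)}$ be the product of the selected signs. Put $\wt_t=d_1+\dots+d_t$ and $\wt(\bw,\bb)=\wt_n$, and define
\[
\deg(\bw,\bb)=\tfrac12(\wt_n,\wt_n)+(-\lng w_l^{-1}\lambda,\wt_l).
\]
This is the degree defined recursively in \cite{KNOS}, because $\frac12(\wt_n,\wt_n)$ is the sum over $t$ of $\frac12(d_t,d_t)+(d_t,\wt_{t-1})$.

\begin{thm}\label{T:comb}
Formula \eqref{E:comb} holds for every minuscule $\lambda$ and every $w\in W$.
\end{thm}

\begin{proof}
Expand \eqref{E:alg}, and put $\nu=-\lng w_l^{-1}\lambda$. The term indexed by $(\bw,\bb)$ is $(-1)^{(\bw,\bb)}[w_n]$ multiplied on the right by
\[
\tX^{\wt_n-\wt_l}X^\nu\tX^{\wt_l}=q^{(\nu,\wt_l)}\tX^{\wt_n}X^\nu=q^{\deg(\bw,\bb)}\,t_{\wt_n}X^{\nu+\wt_n}.
\]
This is the corresponding term of \eqref{E:comb}.
\end{proof}

\appendix

\section{The rank one case.}
Let $G=SL(2,\BC)$, with $W=\{e,s\}$, simple root $\alpha$, and fundamental weight $\vpi$. Identify $V$ with $\BR$ by means of $h_\alpha$. Then $C=(0,\kappa)$ and $C-\vpi=(-1,\kappa-1)$. A straight path between them crosses $\sH_{\alpha,0}$ and then $\sH_{\delta-\alpha,1}$. So \eqref{E:gen} reads $\be^\vpi\bo=\sigma_\vpi(1+B_{\delta-\alpha,1})(1-B_{\alpha,0})\bo$, that is,
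\[
\be^\vpi[e]=([e]-[s])X^\vpi,\qquad
\be^\vpi[s]=[s]X^{-\vpi}+q\,([t_\alpha]-[st_\alpha])X^\vpi.
\]
These agree with the identities obtained from exact sequences in \cite[\S2]{Orr}.

\section{Proof of Proposition~\ref{P:L}.}\label{A:L}

\subsection{Parts (1) and (2).}
For $\beta\in\Delta^+$, the weight $\pair{\rho}{\beta^\vee}\beta=\rho-s_\beta\rho$ is the sum of the $\ell(s_\beta)$ positive roots made negative by $s_\beta$. Each of these pairs with $\beta^\vee$ to at least $1$, and $\beta$ itself pairs to $2$. Hence
\begin{equation}\label{E:bound}
|\ell(ws_\beta)-\ell(w)|\le\ell(s_\beta)\le2\pair{\rho}{\beta^\vee}-1\qquad(\beta\in\Delta^+).
\end{equation}
Now write $\eta=\alpha+j\delta$, and let $\beta=w^{-1}\alpha=\overline{x^{-1}\eta}$. Then $s_\eta x=ws_\beta t_{\xi+j\beta^\vee}$, so
\begin{equation}\label{E:diff}
\sell(s_\eta x)-\sell(x)=\ell(ws_\beta)-\ell(w)+2j\pair{\rho}{\beta^\vee}.
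\end{equation}
If $j=0$, then $\alpha$ is positive, and \eqref{E:diff} has the sign of $\beta$. If $j\ge1$, it has the sign of $\beta$ by \eqref{E:bound}. This proves (1).

By (1) and \eqref{E:bound}, the value of \eqref{E:diff} can be $1$ only if $\beta$ is positive and $j\le1$. For $j=0$, the value is $1$ exactly when $w\to ws_\beta$ is a Bruhat edge. For $j=1$ and $\beta$ positive, it is $1$ exactly when $w\to ws_\beta$ is a quantum edge, and then $\alpha=w\beta$ is negative. Conversely, a quantum edge $w\to s_\gamma w$ with $\gamma\in\Delta^+$ has $-w^{-1}\gamma$ positive, so it arises in this way from $\eta=\delta-\gamma$. This proves (2).

\subsection{Part (3).}
Let $W_\af$ act on $\BR\otimes Q^\vee$ in the usual way, and fix a point $b$ of the fundamental alcove. The alcoves containing $x^{-1}b$ and $y^{-1}b$ are adjacent exactly when $y=s_ix$ for some $i\in I_\af$. Since $x^{-1}b=w^{-1}b-\xi$, we have
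\[
\sell(x)=-\sum_{\alpha\in\Delta^+}\fl{\pair{\alpha}{x^{-1}b}}.
\]
Passing to an adjacent alcove changes exactly one summand, by $\pm1$. This proves the first claim.

For the second, choose $\zeta\in Q^\vee$ with $\pair{\alpha}{b-\zeta}<\pair{\alpha}{x^{-1}b}$ for all $\alpha\in\Delta^+$. Take a minimal gallery from the alcove of $t_\zeta^{-1}b=b-\zeta$ to that of $x^{-1}b$. It crosses each hyperplane in the direction in which the corresponding positive root increases, so $\sell$ drops by $1$ at every step.

\end{document}
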